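\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\va}{\boldsymbol\alpha}
\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\vth}{\boldsymbol\theta}
\newcommand{\vh}{\mathbf h}
\newcommand{\vk}{\mathbf k}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\vx}{\mathbf x}
\newcommand{\vz}{\mathbf z}
\newcommand{\vo}{\mathbf 0}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\par\medskip\noindent #1\ }
\newcommand{\qed}{\hfill$\square$\par}
\newenvironment{claim}[1]{\par\medskip\noindent\textsc{#1}\ \itshape}{\par\medskip}

\title{An elementary proof of Poisson pair correlation\\ for inhomogeneous quadratic forms}
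\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marklof proved that the numbers $(m-\alpha)^2+(n-\beta)^2$, $(m,n)\in\ZZ^2$, have Poisson pair correlation when $(\alpha,\beta)$ is diophantine and $1,\alpha,\beta$ are rationally independent. We give a short, self-contained proof of this theorem. It needs no theta functions, no homogeneous dynamics and no bounds for Kloosterman sums. The main ingredients are Poisson summation, Euclid's algorithm and the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

\para{1.1.}
Fix a point $\va=(\alpha,\beta)$ in the plane and arrange the squared distances
\[
|\vm-\va|^2=(m_1-\alpha)^2+(m_2-\beta)^2,\qquad \vm\in\ZZ^2,
\]
with multiplicity, in a sequence $\lambda_1\le\lambda_2\le\cdots$. A disc of radius $\sqrt\lambda$ contains asymptotically $\pi\lambda$ lattice points, so this sequence has mean density $\pi$.

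\para{1.2.}
The numbers $4\pi^2\lambda_j$ are the energy levels of a square torus with Aharonov--Bohm flux $\va$. Berry and Tabor \cite{BT} predicted that the levels of a typical integrable system behave locally like a Poisson process. For two-point statistics the prediction is that
\[
R_2[a,b](\lambda)=\frac1{\pi\lambda}\,\#\{(j,k):\ j\ne k,\ \ \lambda_j,\lambda_k\le\lambda,\ \ a\le\lambda_j-\lambda_k\le b\}
\]
tends to $\pi(b-a)$.

\para{1.3.}
Write $\|x\|$ for the distance from $x\in\RR$ to the nearest integer, and $\|\vx\|=\max(\|x_1\|,\|x_2\|)$ for $\vx\in\RR^2$. The vector $\va$ is \emph{diophantine} if, for some $C>0$ and $\kappa\ge1$,
\begin{equation}\label{dio}
\|n\va\|\ge Cn^{-\kappa}\qquad(n=1,2,\dots).
\end{equation}
This holds in particular when the single coordinate $\alpha$ is a diophantine number.

\begin{claim}{1.4. Theorem {\rm(Marklof \cite{M1}, \cite{M2})}.}
If $\va$ is diophantine and $1,\alpha,\beta$ are linearly independent over $\QQ$, then for all $a\le b$
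\[
\lim_{\lambda\to\infty}R_2[a,b](\lambda)=\pi(b-a).
\]
\end{claim}

\para{1.5. \emph{Remark.}}
Theorem 1.8 of \cite{M1} is the case in which $\alpha$ itself is diophantine; the vector condition comes from \cite{M2}. The result is also stated in \cite{M1} as a mean value formula for theta sums (Theorems 2.2 and 8.1 there). We recover that form in Appendix~A.

\para{1.6.}
The purpose of this paper is to prove Theorem 1.4 by a direct count. The step that makes this possible is Lemma 4.2. It says that a bounded function on $\ZZ^2$ which is almost invariant under a finite-index subgroup of $\SL(2,\ZZ)$ cannot correlate with the character $\vk\mapsto e^{-2\pi i\vk\cdot\va}$. This lemma does the work of Ratner's theorem, or of Weil's bound, in the earlier proofs. No result from the papers discussed below is used.

\para{1.7. \emph{A brief review.}}
We know of three earlier proofs. Marklof \cite{M1} expresses the pair correlation through theta sums, which he realizes as unbounded functions on a quotient of $\SL(2,\RR)\ltimes\RR^4$ by means of the Shale--Weil representation. He then combines Ratner's measure classification \cite{R} with an estimate for the mass in the cusp. Margulis and Mohammadi \cite{MM} treat general inhomogeneous forms of signature $(2,2)$, using Ratner's theorem and the work of Eskin, Margulis and Mozes \cite{EMM}. Str\"ombergsson and Vishe \cite{SV} keep the theta sums, but replace Ratner's theorem by an effective equidistribution theorem, proved by Fourier analysis and Weil-type bounds for Kloosterman sums. The recent extension of Theorem 1.4 by Lutsko \cite{L} follows Marklof's route, and the new proof of the homogeneous case by Kim and Oh \cite{KO} also rests on Ratner's work. These methods give more than ours in other directions: we obtain no rate of convergence, and we do not treat general forms.

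The closest of these works to the present one is \cite{SV}. Our separation of Fourier modes according to whether a determinant vanishes parallels their separation into two types of $\SL(2,\ZZ)$-orbits. Passing to the difference and the sum of two lattice points is a standard device in pair correlation problems (cf.\ \cite{S}), and the spacing argument in 5.2.2 is classical (cf.\ \cite[6.7]{M1}). Lemma 4.2 is an analogue of Daboussi's theorem \cite{D} that bounded multiplicative functions do not correlate with irrational characters. Its proof follows the pattern of K\'atai's proof \cite{K} of that theorem, with matrices in place of primes and Euclid's algorithm in place of the Tur\'an--Kubilius inequality.

\section{The plan}

\para{2.1.}
Describe an ordered pair of distinct lattice points $\vm,\vn$ by
\[
\vv=\vm-\vn,\qquad \vz=\tfrac12(\vm+\vn)-\va .
\]
Here $\vv$ is an arbitrary nonzero integer vector, and for given $\vv$ the point $\vz$ runs through $\ZZ^2+\frac12\vv-\va$. Put $\vv^\perp=(-v_2,v_1)$ and introduce coordinates $s,t$ by
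\[
\vz=s\,\frac{\vv}{|\vv|^2}+t\,\vv^\perp,\qquad\text{so that}\quad d\vz=ds\,dt .
\]
The two squared distances $|\vm-\va|^2$ and $|\vn-\va|^2$ are then
\begin{equation}\label{values}
|\vz\pm\tfrac12\vv|^2=|\vv|^2\big(t^2+\tfrac14\big)+\frac{s^2}{|\vv|^2}\pm s ,
\end{equation}
and their difference is $2s$. Let $\cP\subset\RR^4$ be the set of all triples $(\vv,s,t)$ that arise in this way. It is in bijection with the set of pairs. Since $\vv^\perp\in\ZZ^2$, it is invariant under $t\mapsto t+1$.

We shall show that $\cP$ is equidistributed after rescaling $\vv$.

\begin{claim}{2.2. Theorem.}
Let $\va$ be as in Theorem 1.4, and let $\cD\subset\RR^4$ be a bounded set whose boundary has measure zero. Then
\[
\lim_{T\to\infty}T^{-2}\,\#\{(\vv,s,t)\in\cP:\ (\vv/T,s,t)\in\cD\}=\vol(\cD).
\]
\end{claim}

Theorem 1.4 follows from this by computing a volume (Section 6).

\para{2.3.}
Write $e(x)=e^{2\pi ix}$. Fix $w\in C_c^\infty(\RR^2)$ and $f\in C_c^\infty(\RR)$, and for $r\in\ZZ$ consider the Weyl sum
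\[
S_r(T)=\sum_{\substack{(\vv,s,t)\in\cP\\ 0\le t<1}}w(\vv/T)\,f(s)\,e(rt).
\]
Poisson summation turns $S_r$ into a sum over integer matrices of determinant $r$ (Section 3). For $r\ne0$ the action of $\SL(2,\ZZ)$ on these matrices forces $S_r=o(T^2)$ (Section 4). For $r=0$ we are left with the main term and some linear exponential sums (Section 5). Only there is the diophantine condition needed.

Throughout, $w$ is supported in the disc $|\vx|\le L$, where $L\ge1$. Implied constants may depend on $\va,w,f,r,a,b$. They depend on the small parameters $\eps,\delta$ only where this is indicated.

\section{Exponential sums}

\begin{claim}{3.1. Lemma.}
With $\hat f(\sigma)=\int f(s)e(-\sigma s)\,ds$, we have
\[
S_r(T)=\sum_{\substack{\vv,\vk\in\ZZ^2,\ \vv\ne\vo\\ \det(\vv,\vk)=r}}(-1)^{\vk\cdot\vv}\,w\Big(\frac{\vv}{T}\Big)\,\hat f\Big(\frac{\vk\cdot\vv}{|\vv|^2}\Big)\,e(-\vk\cdot\va).
\]
\end{claim}

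\noindent\emph{Proof.}
Choose $\varphi\in C_c^\infty(\RR)$ with $\sum_{\ell\in\ZZ}\varphi(t+\ell)=1$. By periodicity, the restriction $0\le t<1$ may be replaced by the weight $\varphi(t)$. Fix $\vv$ and apply Poisson summation to the function $\vz\mapsto f(s)\varphi(t)e(rt)$ on $\ZZ^2+\frac12\vv-\va$. The frequency $\vk\in\ZZ^2$ contributes
\[
e\big(\vk\cdot(\tfrac12\vv-\va)\big)\,\hat f\Big(\frac{\vk\cdot\vv}{|\vv|^2}\Big)\int_\RR\varphi(t)\,e\big((r-\vk\cdot\vv^\perp)t\big)\,dt .
\]
The integral is $1$ if the integer $\vk\cdot\vv^\perp=\det(\vv,\vk)$ equals $r$, and $0$ otherwise. \qed

\para{3.2.}
The only estimate for exponential sums that we need is the following. For an absolutely summable sequence $(c_n)$ and $\theta\notin\ZZ$, multiplication by $1-e(\theta)$ shows that
\begin{equation}\label{abel}
\Big|\sum_{n\in\ZZ}c_n\,e(n\theta)\Big|\le\frac1{\|\theta\|}\sum_{n\in\ZZ}|c_{n+1}-c_n| .
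\end{equation}
Consequently, if $g$ is a compactly supported Riemann integrable function on $\RR^2$, then
\begin{equation}\label{orth}
\lim_{T\to\infty}T^{-2}\sum_{\vk\in\ZZ^2}g(\vk/T)\,e(\vk\cdot\vth)=
\begin{cases}\int g&(\vth\in\ZZ^2),\\ 0&(\vth\notin\ZZ^2).\end{cases}
\end{equation}
Indeed, the first case is a Riemann sum. The second follows from \eqref{abel} for characteristic functions of rectangles, and then in general by approximation with step functions.

\section{Almost invariant functions}

\para{4.1.}
Let $\Gamma$ be the group of matrices in $\SL(2,\ZZ)$ congruent to the identity modulo $2$. It has finite index. We call a bounded function $A:\ZZ^2\to\CC$ \emph{almost invariant} if, for each $\gamma\in\Gamma$,
\[
A(\gamma\vk)-A(\vk)\to0\qquad(|\vk|\to\infty).
\]

\begin{claim}{4.2. Lemma.}
Let $1,\alpha,\beta$ be linearly independent over $\QQ$, let $A$ be almost invariant, and let $g\in C_c(\RR^2)$. Then
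\[
\sum_{\vk\in\ZZ^2}A(\vk)\,g(\vk/T)\,e(-\vk\cdot\va)=o(T^2).
\]
\end{claim}

The idea is to cut the support of $g$ into pieces and to move them all into one small disc by elements of $\Gamma$. This hardly changes $A$, while it turns the character into different, and hence orthogonal, characters.

\para{4.3. \emph{Proof.}}

\para{4.3.1.}
We may assume $|A|\le1$. Let $B$ be the open disc of radius $\eps$ about the origin. If the coordinates of $\vx\in\RR^2$ are rationally independent, Euclid's algorithm applied to them produces matrices $M_n\in\SL(2,\ZZ)$ with $M_n\vx\to\vo$. Each $M_n$ lies in one of finitely many cosets $M\Gamma$, so the orbit $\Gamma\vx$ also accumulates at $\vo$. Hence the ellipses $\gamma B$, $\gamma\in\Gamma$, cover almost all of the plane.

List the elements of $\Gamma$ without repetition as $\gamma_1,\gamma_2,\dots$, and put $E_i=\gamma_iB\setminus\bigcup_{j<i}\gamma_jB$. Fix $n$ so large that the integral of $|g|$ outside $E_1\cup\dots\cup E_n$ is less than $\eps$. The functions
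\[
g_i(\vx)=(g\,1_{E_i})(\gamma_i\vx)\qquad(1\le i\le n)
\]
are Riemann integrable and vanish outside $B$. Since the $E_i$ are disjoint, $\sum_i\int|g_i|^2\le\int|g|^2$.

\para{4.3.2.}
For large $T$, the terms with $\vk/T\notin E_1\cup\dots\cup E_n$ contribute at most $\eps T^2$ in absolute value. In the terms with $\vk/T\in E_i$ we substitute $\gamma_i\vk$ for $\vk$, and then replace $A(\gamma_i\vk)$ by $A(\vk)$ at a cost of $o(T^2)$. With $\va_i={}^{\rm t}\gamma_i\va$, what remains is
\[
\Sigma=\sum_{\vk\in\ZZ^2\cap TB}A(\vk)\sum_{i=1}^n g_i(\vk/T)\,e(-\vk\cdot\va_i).
\]
For $i\ne j$ the integer matrix $\gamma_i-\gamma_j$ is nonzero, so $\va_i-\va_j\notin\ZZ^2$ by the independence of $1,\alpha,\beta$. The Cauchy--Schwarz inequality and \eqref{orth} now give
\begin{align*}
|\Sigma|^2&\le\#(\ZZ^2\cap TB)\sum_{i,j=1}^n\ \sum_{\vk\in\ZZ^2}(g_i\overline{g_j})(\vk/T)\,e\big(\vk\cdot(\va_j-\va_i)\big)\\
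&=T^4\Big(\pi\eps^2\sum_{i=1}^n\int|g_i|^2+o(1)\Big).
\end{align*}
The sum in the lemma is therefore at most $\{\eps+\eps(\pi\int|g|^2)^{1/2}+o(1)\}T^2$ in absolute value, and $\eps$ is arbitrary. \qed

\begin{claim}{4.4. Proposition.}
If $1,\alpha,\beta$ are linearly independent over $\QQ$ and $r\ne0$, then $S_r(T)=o(T^2)$.
\end{claim}

\para{4.5. \emph{Proof.}}

\para{4.5.1.}
We use Lemma 3.1. All sums below run over pairs with $\det(\vv,\vk)=r$, so that $\vv,\vk\ne\vo$. For such a pair put
\[
\rho=\frac{\vk\cdot\vv}{|\vk|^2},\qquad \sigma=\frac{\vk\cdot\vv}{|\vv|^2}.
\]
Orthogonal projection of each vector onto the other shows that
\begin{equation}\label{par}
|\vv-\rho\vk|=\frac{|r|}{|\vk|},\qquad |\vk-\sigma\vv|=\frac{|r|}{|\vv|},\qquad \rho\sigma=1-\frac{r^2}{|\vk|^2|\vv|^2}.
\end{equation}
If $(\vv,\vk)$ and $(\vv',\vk)$ are two pairs, then $\vv'-\vv=(\rho'-\rho)\vk$, and $(\rho'-\rho)r=\det(\vv,\vv')$ is an integer. So for fixed $\vk$, different pairs have values of $\rho$ at least $1/|r|$ apart. The same holds for $\sigma$ when $\vv$ is fixed.

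\para{4.5.2.}
We first discard very small and very large $\vk$. Let $0<\eps<1$. Only pairs with $|\vv|\le LT$ contribute, and for these $|\rho|\le LT/|\vk|$. The terms with $|\vk|<\eps T$ therefore have total absolute value
\[
\ll\sum_{0<|\vk|<\eps T}\frac{T}{|\vk|}\ll\eps T^2 .
\]
If $|\vk|>T/\eps$ and $T$ is large, then $|\sigma|\gg1/\eps$ by \eqref{par}. Since $\hat f(\sigma)\ll\sigma^{-2}$, such terms have total absolute value $O(\eps)$ for each $\vv$, and $O(\eps T^2)$ altogether.

Hence, at a cost of $O(\eps T^2)$, we may insert a factor $\chi(\vk/T)$, where $\chi:\RR^2\to[0,1]$ is continuous, equals $1$ for $\eps\le|\vx|\le1/\eps$, and is supported in $\eps/2\le|\vx|\le2/\eps$.

\para{4.5.3.}
Next we express the weight in terms of $\vk$ and $\rho$. The function
\[
W(\vx,\rho)=\chi(\vx)\,w(\rho\vx)\,\hat f(1/\rho),\qquad W(\vx,0)=0,
\]
is continuous and compactly supported on $\RR^2\times\RR$. When $\chi(\vk/T)\ne0$, \eqref{par} gives $\vv/T=\rho\vk/T+O_\eps(T^{-2})$ and $\rho\sigma=1+O_\eps(T^{-2})$. As $w$ is Lipschitz and $\sigma\hat f'(\sigma)$ is bounded, it follows that
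\[
\chi(\vk/T)\,w(\vv/T)\,\hat f(\sigma)=W(\vk/T,\rho)+O_\eps(T^{-2}).
\]
Both weights vanish unless $|\vk|\le2T/\eps$ and $|\rho|\le2L/\eps$, and by 4.5.1 there are $O_\eps(T^2)$ such pairs. It is thus enough to prove, for every $W\in C_c(\RR^2\times\RR)$, that
\begin{equation}\label{goal}
\sum_{\det(\vv,\vk)=r}(-1)^{\vk\cdot\vv}\,W(\vk/T,\rho)\,e(-\vk\cdot\va)=o(T^2).
\end{equation}

\para{4.5.4.}
By the Stone--Weierstrass theorem, $W$ is a uniform limit of finite sums of products $g(\vx)\phi(\rho)$ of continuous functions, all supported in one compact set. That set contains $(\vk/T,\rho)$ for only $O(T^2)$ pairs, so we may assume that $W$ is such a product. Then \eqref{goal} is the sum in Lemma 4.2, with
\[
A(\vk)=\sum_{\vv:\ \det(\vv,\vk)=r}(-1)^{\vk\cdot\vv}\,\phi\Big(\frac{\vk\cdot\vv}{|\vk|^2}\Big).
\]
By 4.5.1 this sum has a bounded number of nonzero terms, so $A$ is bounded. For $\gamma\in\Gamma$, the map $(\vv,\vk)\mapsto(\gamma\vv,\gamma\vk)$ matches the terms of $A(\vk)$ with those of $A(\gamma\vk)$. It preserves the sign, because $\gamma$ is the identity modulo $2$. It changes the argument of $\phi$ by
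\[
\frac{\gamma\vk\cdot\gamma(\vv-\rho\vk)}{|\gamma\vk|^2}=O_\gamma(|\vk|^{-2}),
\]
by \eqref{par}. Since $\phi$ is uniformly continuous, $A$ is almost invariant, and Lemma 4.2 gives \eqref{goal}. \qed

\section{Diophantine conditions}

\begin{claim}{5.1. Proposition.}
If $\va$ is as in Theorem 1.4, then $S_0(T)=T^2\int w\int f+o(T^2)$.
\end{claim}

\para{5.2. \emph{Proof.}}

\para{5.2.1.}
Take $r=0$ in Lemma 3.1. The terms with $\vk=\vo$ form a Riemann sum, which gives the main term. In every other term $\vk$ is a nonzero rational multiple of $\vv$. We can then write uniquely $\vv=q\vh$ and $\vk=p\vh$, with $q\ge1$, $p\ne0$, $\gcd(p,q)=1$ and $\vh\in\ZZ^2\setminus\{\vo\}$. Since $|\vh|^2\equiv h_1+h_2\pmod 2$, these terms add up to
\[
E=\sum_{q\ge1}\ \sum_{\substack{p\ne0\\ \gcd(p,q)=1}}\ \sum_{\vh\ne\vo}\hat f(p/q)\,w(q\vh/T)\,e(p\,\vh\cdot\vxi_q),\qquad \vxi_q=(\tfrac q2,\tfrac q2)-\va .
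\]
Note that $2\vxi_q\equiv-2\va\pmod{\ZZ^2}$. Fix $0<\delta<1$. We sum over $\vh$ first when $q\le\delta T$, and over $p$ first when $q>\delta T$.

\para{5.2.2.}
Let $q\le\delta T$ and put $X=T/q>1$. The weight $w(\vh/X)$, redefined to be zero at $\vh=\vo$, is bounded and is supported on $O(X^2)$ points. Its differences in either coordinate direction have total absolute value $O(X)$. By \eqref{abel}, the sum over $\vh$ is therefore
\[
\ll\min\big(X^2,\ X/\|2p\va\|\big).
\]
Call an integer $p$ \emph{bad} if $\|2p\va\|<X^{-1/2}$. The integers $p$ that are not bad contribute
\[
\ll X^{3/2}\sum_p|\hat f(p/q)|\ll qX^{3/2}.
\]
If $p\ne p'$ are both bad, then $\|2(p-p')\va\|<2X^{-1/2}$. By \eqref{dio} this forces $|p-p'|\gg X^\eta$, where $\eta=1/(2\kappa)\le\frac12$. Since $0$ is bad, the $n$th bad integer on either side of $0$ has size $\gg nX^\eta$. The nonzero bad integers thus contribute
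\[
\ll X^2\sum_{n\ge1}\big(1+nX^\eta/q\big)^{-2}\le qX^{2-\eta}.
\]
Altogether, the part of $E$ with $q\le\delta T$ is
\[
\ll\sum_{q\le\delta T}q\,(T/q)^{2-\eta}\ll\delta^\eta\,T^2 .
\]

\para{5.2.3.}
Let $q>\delta T$. For large $T$ we have $q\ge2$, so coprimality already excludes $p=0$. The factor $w(q\vh/T)$ vanishes unless $q\le LT$ and $|\vh|\le L/\delta$. Fix one of these finitely many $\vh$; then $\vh\cdot\va$ is irrational. By M\"obius inversion and \eqref{abel}, using that $\hat f$ is a Schwartz function, the sum over $p$ is
\[
\sum_{d\mid q}\mu(d)\sum_{n\in\ZZ}\hat f(nd/q)\,e(nd\,\vh\cdot\vxi_q)\ll\sum_{d\mid q}\min\Big(\frac qd,\ \frac1{\|2d\,\vh\cdot\va\|}\Big).
\]
Each $d$ divides at most $LT/d$ of the integers $q\le LT$. Summing over $q$ therefore gives
\[
\ll T^2\sum_{d\ge1}\frac1{d^2}\min\Big(1,\ \frac{d}{T\,\|2d\,\vh\cdot\va\|}\Big),
\]
which is $o(T^2)$ by dominated convergence. Hence $\limsup_{T\to\infty}T^{-2}|E|\ll\delta^\eta$ for every $\delta$, and the proposition follows. \qed

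\para{5.3. \emph{Remark.}}
Condition \eqref{dio} is used only in 5.2.2, and it can be relaxed. Let $Q(Y)$ be the least $n\ge1$ with $\|n\va\|\le1/Y$. Bad integers are at least $\frac12Q(\frac12\sqrt X)$ apart, so each $q\le\delta T$ contributes $\ll T^2q^{-1}\{X^{-1/2}+1/Q(\frac12\sqrt X)\}$. Those $q$ with $4^{j+1}\le X<4^{j+2}$ together contribute $\ll T^2\{2^{-j}+1/Q(2^j)\}$. We may thus replace \eqref{dio} throughout by $\sum_j1/Q(2^j)<\infty$. This holds, for example, if $\|n\va\|\gg\exp(-n^c)$ for some $0<c<1$.

\section{The main theorem}

\para{6.1. \emph{Proof of Theorem 2.2.}}
Let $\nu_T$ be the measure on $\RR^3\times\RR/\ZZ$ with mass $T^{-2}$ at $(\vv/T,s,t)$ for each $(\vv,s,t)\in\cP$ with $0\le t<1$. By Propositions 4.4 and 5.1, the $\nu_T$-integral of every product $w(\vx)f(s)e(rt)$ tends to its Lebesgue integral. Taking $r=0$ and $w,f\ge0$, we see that the mass of any compact set stays bounded. Every continuous function of compact support is a uniform limit of finite sums of such products, all supported in one compact set. So $\nu_T$ converges vaguely to Lebesgue measure. The theorem follows on cutting $\cD$ into the finitely many pieces $\ell\le t<\ell+1$, $\ell\in\ZZ$, and using the periodicity of $\cP$. \qed

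\para{6.2. \emph{Proof of Theorem 1.4.}}

\para{6.2.1.}
Put
\[
N(T)=\#\{(\vv,s,t)\in\cP:\ a\le2s\le b,\ \ |\vv|^2(t^2+\tfrac14)\le T^2\}.
\]
If $a\le2s\le b$, then by \eqref{values} the larger of the two squared distances exceeds $|\vv|^2(t^2+\frac14)$ by an amount between $0$ and a constant $c=c(a,b)$. Hence, for $\lambda>c$,
\[
N(\sqrt{\lambda-c})\le\pi\lambda\,R_2[a,b](\lambda)\le N(\sqrt\lambda).
\]
It remains to show that $T^{-2}N(T)\to\pi^2(b-a)$.

\para{6.2.2.}
Let $N_\ell(T)$ be the part of $N(T)$ with $\ell\le t<\ell+1$. By Theorem 2.2,
\[
\lim_{T\to\infty}T^{-2}N_\ell(T)=\frac{b-a}2\int_\ell^{\ell+1}\frac{\pi\,dt}{t^2+\frac14}.
\]
The number of points of $\cP$ with $|\vv|\le X$, $a\le2s\le b$ and $0\le t<1$ is $O(X^2)$ for all $X>0$. This follows from Theorem 2.2 for large $X$, and the number is nondecreasing in $X$ and zero for $X<1$. By periodicity in $t$ we deduce that $N_\ell(T)\ll T^2/(1+\ell^2)$, uniformly in $\ell$ and $T$. Dominated convergence now gives
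\[
\lim_{T\to\infty}T^{-2}N(T)=\frac{b-a}2\int_\RR\frac{\pi\,dt}{t^2+\frac14}=\pi^2(b-a),
\]
as required. \qed

\section*{Appendix A. Theta sums}

\para{A.1.}
This appendix is not needed for Theorem 1.4. It derives from that theorem the formulation in \cite[Theorem 8.1]{M1}, where the parameter $v$ is our $1/\lambda$. Let $\psi_1,\psi_2$ be Schwartz functions on $[0,\infty)$, and set
\[
\theta_i(u)=\lambda^{-1/2}\sum_j\psi_i(\lambda_j/\lambda)\,e(\tfrac12\lambda_ju)\qquad(i=1,2).
\]

\begin{claim}{A.2. Corollary.}
If $\va$ is as in Theorem 1.4 and $h\in C_c(\RR)$, then
\[
\lim_{\lambda\to\infty}\int_\RR\theta_1(u)\overline{\theta_2(u)}\,h(u)\,du=\pi\Big\{2\pi h(0)+\int_\RR h\Big\}\int_0^\infty\psi_1\overline{\psi_2}.
\]
\end{claim}

\para{A.3. \emph{Proof.}}

\para{A.3.1.}
We first prove the formula for \emph{band-limited} $h$. By this we mean that $h$ is continuous and integrable, and that $\tilde h(s)=\int h(u)e(\frac12us)\,du$ has compact support. The integral on the left equals
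\begin{equation}\label{smooth}
\frac1\lambda\sum_{j,k}\psi_1(\lambda_j/\lambda)\,\overline{\psi_2(\lambda_k/\lambda)}\,\tilde h(\lambda_j-\lambda_k).
\end{equation}
Let $\omega_\lambda$ be the measure with mass $1/\lambda$ at $(\max(\lambda_j,\lambda_k)/\lambda,\ \lambda_j-\lambda_k)$ for each $(j,k)$, including $j=k$. By Theorem 1.4 and 1.1,
\[
\omega_\lambda([0,x]\times[a,b])\to x\,\{\pi^2(b-a)+\pi1_{[a,b]}(0)\},
\]
and the left-hand side is $O(x)$ uniformly for $x,\lambda\ge1$. By this bound and the rapid decay of $\psi_i$ and $\psi_i'$, the sum \eqref{smooth} is within $O(1/\lambda)$ of $\int\psi_1(x)\overline{\psi_2(x)}\tilde h(s)\,d\omega_\lambda$. Approximating by step functions, and using the same bound for large $x$, we find that this integral tends to
\[
\Big\{\pi^2\int_\RR\tilde h+\pi\tilde h(0)\Big\}\int_0^\infty\psi_1\overline{\psi_2}.
\]
This is the required value, since $\int\tilde h=2h(0)$ and $\tilde h(0)=\int h$.

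\para{A.3.2.}
Now let $h\in C_c(\RR)$, and let $K(u)=(\sin\pi u/\pi u)^2$ be Fej\'er's kernel. The convolution $h_n$ of $h$ with $nK(n\,\cdot)$ is band-limited. It converges uniformly to $h$, and it is $O(n^{-1}u^{-2})$ outside a fixed interval. The function $H(u)=K(u)+K(u+\frac12)$ is also band-limited, and $H(u)\gg(1+u^2)^{-1}$. Hence $|h-h_n|\le\eps_nH$ with $\eps_n\to0$, and so
\[
\Big|\int\theta_1\overline{\theta_2}\,(h-h_n)\Big|\le\eps_n\int\big(|\theta_1|^2+|\theta_2|^2\big)H .
\]
By A.3.1 the last integral stays bounded as $\lambda\to\infty$. Replacing $h$ by $h_n$ therefore changes both sides of the formula by $O(\eps_n)$, and we let $n\to\infty$. \qed

\end{document}
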